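\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{xmpl}{Example}
\newtheorem{cnstr}{Construction}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ldiv}{\mathbin{\backslash}}

\begin{document}

\title{\textbf{Nonlinear MDS Codes with Optimal Rebuilding Need Nearly Exponential Node Size}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An MDS code with $k$ information nodes and $r$ parity nodes has optimal rebuilding if a lost node can be restored exactly by downloading a $1/r$ fraction of every other node. We study the \emph{node size} problem: how many bits must each node of such a code hold? For fixed $r$, all known constructions use $2^{\Omega(k)}$ bits. Alrabiah and Guruswami proved that this is unavoidable when the code and its rebuilding maps are linear. Whether nonlinear codes can manage with polynomially many bits remained open. We show that they cannot. Over any alphabet, and with arbitrary encoding and rebuilding functions, a node must hold at least $2^{k/(24r+13\log_r k)}$ bits. For $k\le r^r$ this equals the bound of Alrabiah and Guruswami up to a constant factor in the exponent. For fixed $r$ it is $2^{\Omega(k/\log k)}$, which is short of the known constructions by a logarithmic factor in the exponent. The proof constructs permutations of the alphabet that resemble the orthogonal permutations of zigzag codes, and then counts functions of several variables that respect them.
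\end{abstract}

\section{Introduction}

A storage system that uses an $(n,k)$ MDS (maximum distance separable) code spreads its data over $n$ nodes so that any $k$ of them determine the rest. It survives $r=n-k$ erasures, but the usual event is the loss of a single node. If each node holds $\ell$ bits, restoring one node requires a download of at least
\begin{equation}\label{eq:cutset}
\frac{(n-1)\,\ell}{r}
\end{equation}
bits \cite{DGWWR}. Codes that restore the lost content exactly and meet \eqref{eq:cutset} are said to have \emph{optimal rebuilding}. They are also called minimum storage regenerating (MSR) codes. Figure~\ref{fig:small} gives a small example.

\begin{figure}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
node 1 & node 2 & parity 1 & parity 2\\
\hline
$a$ & $c$ & $a+c$ & $a+2d$\\
$b$ & $d$ & $b+d$ & $b+c$\\
\hline
\end{tabular}
\caption{A $(4,2)$ code over $\mathbb{F}_3^2$. Node 1 is restored from $c$, $a+c$, $b+c$, and node 2 from $a$, $a+c$, $a+2d$.}
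\label{fig:small}
\end{figure}

Tamo, Wang and Bruck \cite{TWB11} obtained optimal rebuilding at high rate with the codes now known as zigzag codes. They give each information node a permutation of the rows of the array, and a set of rows to be read when that node fails. After a normalization, the permutation of a node preserves the sets of all other nodes and moves its own set to a disjoint one. They call such permutations \emph{orthogonal}. By a halving argument they also show that, for two parities, $2^t$ rows admit at most $t+1$ orthogonal permutations. The number of rows of these codes is therefore exponential in $k$.

Later constructions lowered the number of field elements per node, called the sub-packetization, to about $r^{n/r}$ or $r^{n/(r+1)}$ \cite{WTB12,YB17,LWHY24}. Lower bounds were proved for codes whose helpers send stored symbols unchanged \cite{TWB14,BK18}, and for general linear codes with linear rebuilding \cite{TWB14,GTC14}. The strongest bound of the second kind, due to Alrabiah and Guruswami \cite{AG}, is
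\begin{equation}\label{eq:AG}
\left(\frac{r^2}{r^2-r+1}\right)^{(k-1)/2}=2^{\Omega(k/r)}.
\end{equation}
Recent work bounds the bandwidth of linear rebuilding at small sub-packetization \cite{LW26,ZLH26}. Nonlinear rebuilding has been considered for Reed--Solomon codes \cite{CT22,Li26}, which are themselves linear.

All of these bounds rest on linear algebra, so they leave open whether the exponential growth is caused by optimal rebuilding or by linearity. The distinction matters in neighboring problems. Nonlinear schemes beat all linear ones in network coding \cite{DFZ05}, in index coding \cite{LS09}, and in conditional disclosure of secrets \cite{LVW17}. For arbitrary codes with optimal rebuilding we know of no earlier bound beyond the elementary ones $\ell\ge r$ and $\ell\ge\log_2(k+1)$.

Our main result is that every MDS code with $r\ge2$ parities and optimal rebuilding satisfies
\begin{equation}\label{eq:main}
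\ell\ \ge\ 2^{\,k/(24r+13\log_r k)} .
\end{equation}
Several features of this bound should be noted: 1) it assumes nothing about the alphabet, the encoder, or the functions computed by the helpers; 2) it needs optimal rebuilding only for information nodes; 3) for $k\le r^r$ it gives $\ell\ge2^{k/(37r)}$, which has the same form as \eqref{eq:AG}; and 4) for fixed $r$ it gives $\ell\ge2^{\Omega(k/\log k)}$, so neither polynomial node size nor node size $2^{k^{1-\epsilon}}$ is possible. For fixed $r$ we do not reach $2^{\Omega(k)}$, except when the code is closed under addition.

We first show that analogues of orthogonal permutations are present in every code with optimal rebuilding, provided that one looks for them on the alphabet and not on rows. The alphabet also acquires an addition, which may be neither associative nor commutative. Alrabiah and Guruswami count the linear maps that respect the rebuilding subspaces, and show that each further node shrinks the dimension of this space by a constant factor. Their step can be carried over to our setting. However, it now starts from the set of \emph{all} maps, whose logarithmic size is exponential in $\ell$, and so it gives only a linear bound on $\ell$. We count functions of $s$ variables instead. For these the shrinking factor is essentially $r^{-s}$, and functions of few variables are controlled by functions of more variables. The functions that we use are known in universal algebra as absorbing polynomials \cite{AM10}, and the passage from $s$ to $s+1$ variables is the cross-effect of Eilenberg and Mac Lane \cite{EM54}.

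Section~\ref{sec:def} sets up the problem, and Section~\ref{sec:orth} constructs the orthogonal permutations. Section~\ref{sec:abs} introduces absorbing functions and shows how each node reduces their number. Section~\ref{sec:arity} compares different numbers of variables. Section~\ref{sec:size} proves \eqref{eq:main}. Section~\ref{sec:gen} treats fewer helpers and additive codes, and Section~\ref{sec:end} closes with remarks and an open problem.

\section{Definitions and Problem Setting}\label{sec:def}

We write $[t]=\{1,\dots,t\}$. For a set $I$ we abbreviate $I\cup\{j\}$ to $I+j$ and $I\setminus\{j\}$ to $I-j$. Entropy, denoted by $H$, is measured in bits.

Let $\Sigma$ be a finite set with at least two elements, and let $\ell=\log_2|\Sigma|$ be the \emph{node size}. A set $\cC\subseteq\Sigma^n$ is an $(n,k)$ \emph{MDS code} if its projection to any $k$ coordinates is a bijection onto $\Sigma^k$. Nodes $1,\dots,k$ are the information nodes and nodes $k+1,\dots,k+r$ are the parity nodes. We assume throughout that $r\ge2$ and $k\ge3$.

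A \emph{rebuilding scheme} for node $i$ consists of functions $h_{i,j}$ on $\Sigma$, one for each $j\ne i$, such that for $c\in\cC$ the messages $h_{i,j}(c_j)$ together determine $c_i$. Its \emph{cost} is
$$\sum_{j\ne i}H\big(h_{i,j}(c_j)\big),$$
where $c$ is a uniformly random codeword. The cost is a lower bound on the number of bits transmitted, even on average with variable-length prefix codes. The scheme is \emph{optimal} if its cost is at most \eqref{eq:cutset}. The code has \emph{optimal rebuilding} if every information node has an optimal scheme.

Choose a set $T$ of $r+1$ nodes, and fix the contents of the other $k-1$ nodes. We call the set of codewords with these contents a \emph{line} with \emph{free set} $T$. By the MDS property, each coordinate in $T$ is a bijection from the line onto $\Sigma$.

The next theorem describes an optimal scheme on lines. For linear codes its two parts are the familiar full-rank and interference alignment conditions \cite{TWB14}.

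\begin{thm}\label{thm:lines}
Let $(h_{i,j})_{j\ne i}$ be an optimal scheme for node $i$, and consider a line with free set $T$.

(i) If $i\in T$, the map $c\mapsto(h_{i,j}(c_j))_{j\in T-i}$ is a bijection from the line onto the product of the ranges of these $r$ functions.

(ii) If $i\notin T$, then on the line each of the messages $h_{i,j}(c_j)$, $j\in T$, determines all the others.
\end{thm}

\begin{IEEEproof}
Put $b_j=H(h_{i,j}(c_j))$. If $j$ is free on a line, then $c_j$ is uniform on that line. Its message therefore has the same distribution there as on the whole code.

Suppose $i\in T$. The nodes outside $T$ send constants, so the messages from $T-i$ determine $c_i$. Hence
\begin{equation}\label{eq:subset}
\sum_{j\in T-i}b_j\ge\ell .
\end{equation}
Averaging over all $T$ that contain $i$ gives $\sum_{j\neq i}b_j\ge(n-1)\ell/r$. Since the scheme is optimal, \eqref{eq:subset} is an equality for every such $T$. As $n-1>r$, it follows that $b_j=\ell/r$ for all $j$.

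Equality in \eqref{eq:subset} also shows that the $r$ messages are independent on the line. Every combination of their values thus occurs. It occurs only once, because it determines $c_i$. This proves (i).

Now suppose $i\notin T$. Keep the contents of the $k-2$ nodes outside $T+i$ fixed, let $c_i$ vary as well, and take $c$ uniformly among the resulting $|\Sigma|^2$ codewords. Let $M$ be the tuple of the $r+1$ messages from $T$. It determines $c_i$, so
$$H(M\mid c_i)=H(M)-\ell\le\frac{(r+1)\ell}{r}-\ell=\frac{\ell}{r}.$$
Each value of $c_i$ selects a line with free set $T$, and on that line every component of $M$ has entropy $\ell/r$. Therefore $M$ has entropy exactly $\ell/r$ on each of these lines, and it is a function of each of its components.
\end{IEEEproof}

\section{Orthogonal Permutations of the Alphabet}\label{sec:orth}

In a zigzag code, a helper reveals its entries in a given set of rows. In a general code, it reveals the class of its content under some equivalence relation. The following definition resembles that of the orthogonal permutations of \cite{TWB11}.

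A permutation $\phi$ \emph{preserves} a relation $\sim$ if $x\sim y\Leftrightarrow\phi(x)\sim\phi(y)$. We write $[x]_j$ for the class of $x$ under $\sim_j$.

\begin{defn}\label{def:system}
An \emph{orthogonal system} of size $m\geq 1$ on $\Sigma$ consists of an element $0$, a binary operation $+$, equivalence relations $\sim_1,\dots,\sim_m$, and permutations $\Phi_{j,u}$ ($j\in[m]$, $u\in[r]$) that fix $0$, with the following properties.

(O1) We have $x+0=0+x=x$. For every $y$, the maps $x\mapsto x+y$ and $x\mapsto y+x$ are permutations that preserve every $\sim_i$.

(O2) $\Phi_{j,u}$ preserves $\sim_i$ whenever $i\ne j$.

(O3) For every $j$, the map
$$x\mapsto\big([\Phi_{j,1}x]_j,\dots,[\Phi_{j,r}x]_j\big)$$
is a bijection from $\Sigma$ onto $(\Sigma/{\sim_j})^r$.
\end{defn}

The operation $+$ need not be associative or commutative. In the language of \cite{Bruck58}, $(\Sigma,+)$ is a loop and the $\sim_i$ are congruences. Whenever a sum has more than two terms, we fix some order and bracketing.

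The permutations below imitate the reduction to constant rebuilding subspaces in \cite{TWB14}, and the addition is the standard way of turning a Latin square into a loop.

\begin{cnstr}\label{cons}
Let $\cC$ have optimal rebuilding. Rename the symbols of each node so that $(0,\dots,0)$ is a codeword. Put $m=k-2$, $\alpha=k-1$ and $\beta=k$.

For $j\in[k]$ and $u\in[r]$, let $g_{j,u}(x)$ be the content of node $k+u$ when node $j$ holds $x$ and the other information nodes hold $0$. This is a permutation that fixes $0$. Let $P(x,y)$ be the content of node $k+1$ when nodes $\alpha$ and $\beta$ hold $x$ and $y$ and the other information nodes hold $0$. For $i,j\in[m]$ define
\begin{align*}
x\sim_i y\ &\Longleftrightarrow\ h_{i,\alpha}(x)=h_{i,\alpha}(y),\\
\Phi_{j,u}\ &=\ g_{\alpha,u}^{-1}\,g_{j,u}\,g_{j,1}^{-1}\,g_{\alpha,1},\\
x+y\ &=\ g_{\alpha,1}^{-1}\Big(P\big(x,\ g_{\beta,1}^{-1}g_{\alpha,1}(y)\big)\Big).
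\end{align*}
\end{cnstr}

\begin{thm}\label{thm:system}
Construction~\ref{cons} gives an orthogonal system of size $k-2$.
\end{thm}

\begin{IEEEproof}
Fix $i\in[m]$. Equip the alphabet of each node $j\ne i$ with the relation ``$h_{i,j}$ takes equal values''. Consider a line whose free set consists of the parity nodes and one information node $j\neq i$. By Theorem~\ref{thm:lines}(ii), the bijection that this line defines between node $j$ and a parity node carries the relation of one node onto the relation of the other. This applies to $g_{j,u}$ for $j\ne i$, and to $P$ with either argument held fixed.

For $j\ne i$, the map $\Phi_{j,u}$ is a composition of such bijections and their inverses, leading from node $\alpha$ back to node $\alpha$. The same is true of $x\mapsto x+y$ and $x\mapsto y+x$. All of these maps therefore preserve $\sim_i$. The identities $x+0=0+x=x$ follow from $P(x,0)=g_{\alpha,1}(x)$ and $P(0,y)=g_{\beta,1}(y)$. This proves (O1) and (O2).

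For (O3), put $z=g_{j,1}^{-1}g_{\alpha,1}(x)$, so that
$$g_{\alpha,u}(\Phi_{j,u}x)=g_{j,u}(z).$$
By the first paragraph with $i=j$, the map $g_{\alpha,u}$ matches the classes of $\sim_j$ with the values of $h_{j,k+u}$. Under this matching, $[\Phi_{j,u}x]_j$ corresponds to $h_{j,k+u}(g_{j,u}(z))$. Now apply Theorem~\ref{thm:lines}(i) to the line on which node $j$ and the parity nodes are free and the other nodes hold $0$.
\end{IEEEproof}

\begin{xmpl}\label{ex:zigzag}
For a two-parity zigzag code, $\Sigma$ is the space of columns and $+$ is vector addition. Two columns are related by $\sim_i$ if they agree on the rows that are read to rebuild node $i$. The map $\Phi_{j,2}$ permutes and rescales the rows.
\end{xmpl}

From here until Section~\ref{sec:gen} we work with an arbitrary orthogonal system of size $m$. By (O3), $|\Sigma|$ is an $r$-th power, so $\ell\ge r\ge2$. Set
$$L=\log_2\ell\ge1,\qquad D=\lceil rL\rceil\ge2 .$$

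Let $x\ldiv z$ be the unique $y$ with $x+y=z$. By (O1), both $+$ and $\ldiv$ are well defined on the classes of each $\sim_i$. Moreover $x\ldiv x=0$, and $x\ldiv z\sim_i0$ if and only if $x\sim_iz$. For $U\subseteq[m]$ put
$$N_U=\{x\in\Sigma:\ x\sim_j0\text{ for all }j\in U\}.$$
This set is closed under $+$ and $\ldiv$. It is mapped onto itself by $\Phi_{j,u}$ for every $j\notin U$.

The following lemma is the halving argument of \cite{TWB11}, moved from rows to the alphabet. For linear codes, a similar argument appears in \cite{GTC14}.

\begin{lem}\label{lem:halving}
Let $U\subseteq[m]$ with $|U|\ge D$.

(i) $N_U=\{0\}$.

(ii) A function on $\Sigma$ that is constant on the classes of $\sim_j$ for every $j\in U$ is constant.
\end{lem}

\begin{IEEEproof}
(i) Let $A\subseteq[m]$ and $j\notin A$, and let $\nu$ be the number of classes of $\sim_j$ that meet $N_A$. Each of them meets $N_A$ in a translate $x+N_{A+j}$, so $|N_A|=\nu\,|N_{A+j}|$. The maps $\Phi_{j,u}$ send $N_A$ to itself, so (O3) gives $|N_A|\le\nu^r$. Thus
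$$\log_2|N_{A+j}|\le(1-1/r)\log_2|N_A| .$$
Consequently $\log_2|N_U|\le\ell\exp(-D/r)\le\ell\exp(-L)<1$.

(ii) Let $\sim_A$ be the equivalence relation generated by the relations $\sim_i$, $i\in A$, and let $q_A$ be its number of classes. For $j\notin A$, send $x$ to the $r$-tuple of $\sim_{A+j}$-classes of $\Phi_{j,1}x,\dots,\Phi_{j,r}x$. This map is onto by (O3). It is constant on the classes of $\sim_A$, because each $\Phi_{j,u}$ preserves $\sim_A$. Hence $q_{A+j}^{\,r}\le q_A$. It follows that $\log_2q_U\le\ell\,r^{-D}<1$, so $q_U=1$.
\end{IEEEproof}

\section{Absorbing Functions}\label{sec:abs}

A function $f:\Sigma^s\to\Sigma$ has \emph{arity} $s$. It is \emph{absorbing} if $f(x_1,\dots,x_s)=0$ whenever some $x_t$ is $0$. It \emph{respects} $\sim_i$ if
$$x_t\sim_iy_t\ \text{ for all }t\quad\Longrightarrow\quad f(x)\sim_if(y).$$

\begin{defn}
For disjoint sets $I,U\subseteq[m]$, let $\cM_s(I,U)$ be the set of absorbing functions of arity $s$ that take values in $N_U$ and respect $\sim_i$ for all $i\in I$. Put
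$$\lambda_s(I,U)=\log_2|\cM_s(I,U)| .$$
\end{defn}

Functions of arity $0$ are constants, so $\cM_0(I,U)=N_U$. Each $\cM_s(I,U)$ contains the zero function and is closed under pointwise $+$ and $\ldiv$. In particular, $\lambda_s(I,U)<1$ implies $\lambda_s(I,U)=0$. The identity map lies in $\cM_1([m],\emptyset)$, so
\begin{equation}\label{eq:identity}
\lambda_1([m],\emptyset)\ge1 .
\end{equation}
We will show that \eqref{eq:identity} fails when $m$ is large.

\begin{xmpl}
In Example~\ref{ex:zigzag}, let the field be $\mathbb{F}$. Apply to each entry of a column any function $\mathbb{F}\to\mathbb{F}$ that fixes $0$. The resulting map respects every $\sim_i$, so $\lambda_1([m],\emptyset)\ge(|\mathbb{F}|-1)\ell$. Over a large field this far exceeds $\ell^2$, which bounds the logarithm of the number of linear maps. The entrywise product of $s$ columns is a nonzero element of $\cM_s([m],\emptyset)$ for every $s\geq1$.
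\end{xmpl}

The next theorem measures the effect of one more relation. The case $s=1$ is a nonlinear version of the decay lemma of \cite{AG}. The gain for larger $s$ comes from applying the orthogonal permutations to each variable separately.

\begin{thm}\label{thm:step}
Let $I,U$ be disjoint, let $j\notin I\cup U$, and let $s\ge1$. Then
\begin{align}
\lambda_s(I,U+j)&\le(1-1/r)\,\lambda_s(I,U),\label{eq:deep}\\
\lambda_s(I+j,U)&\le(1-r^{-s})\,\lambda_s(I,U+j)+r^{-s}\lambda_s(I,U).\label{eq:step}
\end{align}
\end{thm}

\begin{IEEEproof}
Write
$$Z=\cM_s(I,U+j),\quad F=\cM_s(I+j,U),\quad R=\cM_s(I,U).$$
Then $Z\subseteq F\subseteq R$. For $f\in R$, let $\bar f$ be the function $x\mapsto[f(x)]_j$. Let $\bar F$ and $\bar R$ be the images of $F$ and $R$ under $f\mapsto\bar f$. We have $\bar f=\bar g$ exactly when $f\ldiv g\in Z$, so
\begin{equation}\label{eq:fibers}
|F|=|Z|\,|\bar F|,\qquad|R|=|Z|\,|\bar R| .
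\end{equation}

If $f\in R$, then $\Phi_{j,u}\circ f\in R$ for each $u$, by (O2). By (O3), the $r$ functions $\overline{\Phi_{j,u}\circ f}$ determine $f$. Hence $|R|\le|\bar R|^r$, and \eqref{eq:deep} follows from \eqref{eq:fibers}.

For \eqref{eq:step}, choose a function $f_{\mathbf u}\in F$ for each $\mathbf u\in[r]^s$, and define
$$g(x_1,\dots,x_s)=\sum_{\mathbf u\in[r]^s}f_{\mathbf u}\big(\Phi_{j,u_1}x_1,\dots,\Phi_{j,u_s}x_s\big).$$
Each summand lies in $R$, and so does $g$. We claim that $\bar g$ determines every $\bar f_{\mathbf v}$.

Fix $\mathbf v\in[r]^s$ and $y\in\Sigma^s$. By (O3), for each $t$ there is a unique $x_t$ with
$$\Phi_{j,v_t}x_t\sim_jy_t,\qquad\Phi_{j,u}x_t\sim_j0\quad(u\ne v_t).$$
The point $x$ does not depend on the chosen functions. If $\mathbf u\ne\mathbf v$, some argument of the summand indexed by $\mathbf u$ is $\sim_j0$. Since $f_{\mathbf u}$ is absorbing and respects $\sim_j$, that summand is $\sim_j0$. Therefore $g(x)\sim_jf_{\mathbf v}(y)$, which proves the claim.

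It follows that $|\bar F|^{r^s}\le|\bar R|$. Taking logarithms and using \eqref{eq:fibers} gives \eqref{eq:step}.
\end{IEEEproof}

\begin{cor}\label{cor:unary}
For $j\notin I$ we have $\lambda_1(I+j,\emptyset)\le\gamma\,\lambda_1(I,\emptyset)$, where $\gamma=1-(r-1)/r^2$.
\end{cor}

\begin{IEEEproof}
Substitute \eqref{eq:deep} into \eqref{eq:step}, and note that $(1-1/r)^2+1/r=\gamma$.
\end{IEEEproof}

\section{Comparing Arities}\label{sec:arity}

Theorem~\ref{thm:step} is useful only after we have a good bound from which to start. We first show that a moderate number of relations leaves no nonzero function of arity $D$. We then show that the absence of functions of one arity limits the number of functions of every smaller arity.

\begin{lem}\label{lem:vanish}
If $|I|\ge2D$, then $\lambda_D(I,\emptyset)=0$.
\end{lem}

\begin{IEEEproof}
We prove by induction on $s\in\{0,\dots,D\}$ that $\cM_s(I\setminus U,U)=\{0\}$ for all $U\subseteq I$ with $|U|=D-s$. The case $s=0$ is Lemma~\ref{lem:halving}(i), and the case $s=D$ is the assertion.

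Let $s\ge1$ and $f\in\cM_s(I\setminus U,U)$. Take $j\in I\setminus U$ and $y\sim_jy'$, and define
$$g(x)=f(y,x)\ldiv f(y',x),\qquad x\in\Sigma^{s-1}.$$
The function $g$ is absorbing, and it respects every relation that $f$ respects. Its values lie in $N_U$. They are also $\sim_j0$, because $f$ respects $\sim_j$. Thus $g\in\cM_{s-1}(I\setminus(U+j),U+j)$, and $g=0$ by induction.

So for fixed $x$, the function $y\mapsto f(y,x)$ is constant on the classes of $\sim_j$ for every $j\in I\setminus U$. Since $|I\setminus U|\ge D$, it is constant by Lemma~\ref{lem:halving}(ii). Its value is $f(0,x)=0$.
\end{IEEEproof}

\begin{lem}\label{lem:polar}
For disjoint $I,U$ and $s\ge1$,
$$\lambda_s(I,U)\le\ell^{\,s+1}+s\,\lambda_{s+1}(I,U).$$
\end{lem}

\begin{IEEEproof}
First we find a set $S$ of at most $\ell$ elements that, together with $0$, generates $\Sigma$ under $+$. Let $B\ni0$ be closed under $+$, and let $y\notin B$. By finiteness, $B+z=B$ for all $z\in B$. So $y+z\in B$ would force $y\in B$. Hence $y+B$ is disjoint from $B$, and adjoining $y$ at least doubles the generated set. Starting from $\{0\}$, at most $\ell$ such steps are possible.

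Let $f\in\cM_s(I,U)$ and $t\in[s]$. Showing only the $t$-th variable, define a function $\Delta_tf$ of arity $s+1$ by
$$\Delta_tf(y,z)=\big(f(y)+f(z)\big)\ldiv f(y+z).$$
It takes values in $N_U$ and respects $\sim_i$ for $i\in I$. It vanishes when $y=0$, when $z=0$, and when any other variable is $0$. Thus $\Delta_tf\in\cM_{s+1}(I,U)$.

We claim that $f$ is determined by $\Delta_1f,\dots,\Delta_sf$ and by its restriction to $S^s$. Suppose $f$ and $g$ share these data and agree on $\Sigma^{t-1}\times S^{s-t+1}$. Fix the other variables in $\Sigma^{t-1}\times S^{s-t}$, and consider the values of the $t$-th variable at which $f$ and $g$ agree. This set contains $0$ and $S$. It is closed under $+$, because
$$f(y+z)=\big(f(y)+f(z)\big)+\Delta_tf(y,z),$$
and likewise for $g$. So it is all of $\Sigma$. The claim follows by induction on $t$.

There are at most $|\Sigma|^{\ell^s}=2^{\ell^{s+1}}$ restrictions to $S^s$, and the lemma follows.
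\end{IEEEproof}

\begin{cor}\label{cor:count}
If $a\ge2$ and $\lambda_a(I,U)=0$, then
$$\lambda_s(I,U)\le(a-1)!\,\ell^{\,a}\qquad\text{for }1\le s<a .$$
\end{cor}

\begin{IEEEproof}
Repeated use of Lemma~\ref{lem:polar} bounds $\lambda_s(I,U)$ by
$$\sum_{c=s}^{a-1}\frac{(c-1)!}{(s-1)!}\,\ell^{\,c+1}\le(a-1)\,(a-2)!\,\ell^{\,a}.$$
\end{IEEEproof}

\section{Node Size of a Code}\label{sec:size}

The two previous sections fit together as follows. If there are no nonzero functions of arity $a$, then $\lambda_{\lceil a/2\rceil}$ is at most $(a\ell)^a$. Each new relation divides this quantity by about $r^{a/2}$. So $O(\log_r(a\ell))$ more relations remove the functions of arity $\lceil a/2\rceil$ as well.

The term $\lambda_s(I,U+j)$ in \eqref{eq:step} has to be accounted for, and we do so by giving the elements of $U$ double weight. The \emph{level} of a disjoint pair $(I,U)$ is $|I|+2|U|$. We say that an integer $\tau$ \emph{clears} arity $a$ if $\lambda_a(I,U)=0$ for every disjoint pair of level at least $\tau$.

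\begin{lem}\label{lem:clear}
Let $w=\lfloor4\log_r(D\ell)\rfloor+1$.

(i) $4D$ clears arity $D$.

(ii) If $\tau\ge4D$ clears arity $a$, where $3\le a\le D$, then $\tau+w$ clears arity $\lceil a/2\rceil$.
\end{lem}

\begin{IEEEproof}
By Lemma~\ref{lem:halving}(i), $\lambda_s(I,U)=0$ for every $s$ when $|U|\ge D$. A pair of level at least $4D$ with $|U|<D$ has $|I|\ge2D$. Since $\cM_D(I,U)\subseteq\cM_D(I,\emptyset)$, part (i) follows from Lemma~\ref{lem:vanish}.

For (ii), put $s=\lceil a/2\rceil$, so that $2\le s<a$. Put
$$B=(D\ell)^a,\qquad\theta=2r^{-s}.$$
Since $r^{s/2}\ge2$, we have $\theta\le r^{-s/2}\le1/2$. We claim that every pair of level $\tau+v$, $v\ge0$, satisfies
\begin{equation}\label{eq:decay}
\lambda_s(I,U)\le B\,\theta^{\,v}.
\end{equation}

We use induction on $|I|$. If $|U|\ge D$, the left side is $0$. This covers the case $I=\emptyset$, because $\tau\ge4D$. If $v=0$, then \eqref{eq:decay} follows from Corollary~\ref{cor:count}. In the remaining case $v\ge1$ and there is some $j\in I$. The pairs $(I-j,U+j)$ and $(I-j,U)$ have levels $\tau+v+1$ and $\tau+v-1$. By \eqref{eq:step} and the induction hypothesis,
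\begin{align*}
\lambda_s(I,U)&\le\lambda_s(I-j,U+j)+r^{-s}\lambda_s(I-j,U)\\
&\le B\theta^{\,v+1}+\frac{\theta}{2}\,B\theta^{\,v-1}\ \le\ B\theta^{\,v}.
\end{align*}
This proves \eqref{eq:decay}.

For $v\ge w$ we obtain
$$\lambda_s(I,U)\le(D\ell)^a\,r^{-aw/4}<1,$$
and hence $\lambda_s(I,U)=0$.
\end{IEEEproof}

\begin{thm}\label{thm:size}
Every orthogonal system satisfies
$$m\le23\,rL+13\,L\log_rL .$$
\end{thm}

\begin{IEEEproof}
Starting from $a=D$, the map $a\mapsto\lceil a/2\rceil$ reaches $2$ after $p\le\log_2D$ steps. By Lemma~\ref{lem:clear}, the integer $\tau=4D+pw$ clears arity $2$.

Suppose $m\ge\tau$, and take $I\subseteq[m]$ with $|I|=\tau$. Corollary~\ref{cor:count} gives $\lambda_1(I,\emptyset)\le\ell^2$. Add the remaining $m-\tau$ indices one at a time. By Corollary~\ref{cor:unary} and \eqref{eq:identity}, we get $1\le\ell^2\gamma^{\,m-\tau}$. Therefore
$$m-\tau\le\frac{2r^2}{r-1}\ln\ell\le4rL .$$
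So $m\le4D+pw+4rL$, and this is also true when $m<\tau$.

It remains to simplify. We have $D\le rL+1\le\frac32rL$. Since $r\le\ell$, we also have $D\le\ell^2$, and thus $w\le13\log_r\ell$. Hence
\begin{align*}
pw&\le13\log_2D\,\log_r\ell=13\,L\log_rD\\
&\le13\,L\,(2+\log_rL)\le13\,rL+13\,L\log_rL .
\end{align*}
Adding $4D\le6rL$ and $4rL$ completes the proof.
\end{IEEEproof}

\begin{thm}\label{thm:main}
Let $\cC$ be any $(k+r,k)$ MDS code with optimal rebuilding, where $r\ge2$ and $k\ge3$. Its node size satisfies
$$\ell\ \ge\ 2^{\,k/(24r+13\log_rk)} .$$
In particular, $\ell\ge2^{k/(37r)}$ whenever $k\le r^r$.
\end{thm}

\begin{IEEEproof}
Theorems~\ref{thm:system} and \ref{thm:size}, together with $2\le rL$, give
$$k\le L\,(24r+13\log_rL).$$
If $L\ge k$, there is nothing to prove. Otherwise $\log_rL\le\log_rk$, and the bound follows. For the last statement, note that $k\le r^r$ means $\log_rk\le r$.
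\end{IEEEproof}

The codes of \cite{YB17} have $r^{\lceil n/r\rceil}$ symbols per node, from a field of size $O(n)$. So for fixed $r\ge2$, the smallest node size $\ell^*$ of a code with optimal rebuilding, linear or not, satisfies
$$2^{\Omega(k/\log k)}\le\ell^*\le2^{O(k)} .$$

\section{Generalization of the Bound}\label{sec:gen}

Many systems rebuild a node from only $d$ of the $n-1$ survivors. The optimal cost is then $d\ell/(d-k+1)$ \cite{DGWWR}.

\begin{cor}
Let $3\le k<d\le n-1$. Suppose every information node of an $(n,k)$ MDS code can be rebuilt from any $d$ other nodes at cost $d\ell/(d-k+1)$. Then the bounds of Theorem~\ref{thm:main} hold with $r$ replaced by $d-k+1$.
\end{cor}

\begin{IEEEproof}
Keep the information nodes and $d-k+1$ of the parity nodes. The result is a $(d+1,k)$ MDS code with optimal rebuilding.
\end{IEEEproof}

The logarithmic loss disappears when the code is additive, even if the helpers compute arbitrary functions. This covers nonlinear rebuilding of linear codes over any finite field or ring. Once Theorem~\ref{thm:system} is available, the argument is that of \cite{AG}.

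\begin{thm}
Let $\Sigma$ be a finite abelian group, and let $\cC$ be a subgroup of $\Sigma^n$ that is an MDS code with optimal rebuilding. Then
$$\ell\ \ge\ \left(\frac{r^2}{r^2-r+1}\right)^{(k-2)/2}.$$
\end{thm}

\begin{IEEEproof}
No renaming is needed in Construction~\ref{cons}. The maps $g_{j,u}$ are group automorphisms, and $P(x,y)=g_{\alpha,1}(x)+g_{\beta,1}(y)$. So the constructed operation is the group addition, and each $\Phi_{j,u}$ is an automorphism.

Replace every set $\cM_1(I,U)$ by its subset of group endomorphisms. These subsets are closed under pointwise addition and subtraction. For $j\notin I\cup U$ they are also closed under composition with $\Phi_{j,u}$ on either side. No other closure property was used in Theorem~\ref{thm:step} for $s=1$, so Corollary~\ref{cor:unary} holds for them.

The group has at most $\ell$ generators, and hence at most $2^{\ell^2}$ endomorphisms. The zero map and the identity respect all $k-2$ relations. Thus $1\le\ell^2\gamma^{\,k-2}$.
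\end{IEEEproof}

\section{Concluding Remarks}\label{sec:end}

We showed that analogues of the orthogonal permutations of zigzag codes are present in every MDS code with optimal rebuilding, and that they force a nearly exponential node size. Giving up linearity therefore cannot produce such codes with polynomial node size and a fixed number of parities. We end with two comments and a question.

\emph{The role of exact optimality:} The cost of rebuilding enters only through Theorem~\ref{thm:lines}, where equality in \eqref{eq:cutset} produces equivalence relations that are preserved exactly. Our bound says nothing about schemes that exceed \eqref{eq:cutset} even slightly, such as those of \cite{CT22}.

\emph{The source of the logarithm:} The proof halves the arity about $\log_2D$ times, and each halving uses $O(\log_r\ell)$ nodes. This accounts for the term $L\log_rL$ in Theorem~\ref{thm:size}. The remaining steps use $O(rL)$ nodes, as in the linear case. We did not try to optimize the constants.

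\emph{Open problem:} For fixed $r$, does every MDS code with optimal rebuilding have node size $2^{\Omega(k)}$? It would suffice to show that orthogonal systems have size $O(r\log\ell)$. A counterexample would have to be a code that is not additive.

\begin{thebibliography}{99}

\bibitem{DGWWR} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{TWB11} I.~Tamo, Z.~Wang, and J.~Bruck, ``MDS array codes with optimal rebuilding,'' arXiv:1103.3737, 2011.

\bibitem{WTB12} Z.~Wang, I.~Tamo, and J.~Bruck, ``Long MDS codes for optimal repair bandwidth,'' in \emph{Proc. IEEE ISIT}, 2012.

\bibitem{YB17} M.~Ye and A.~Barg, ``Explicit constructions of optimal-access MDS codes with nearly optimal sub-packetization,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, 2017.

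\bibitem{LWHY24} G.~Li, N.~Wang, S.~Hu, and M.~Ye, ``MSR codes with linear field size and smallest sub-packetization for any number of helper nodes,'' \emph{IEEE Trans. Inf. Theory}, 2024.

\bibitem{TWB14} I.~Tamo, Z.~Wang, and J.~Bruck, ``Access versus bandwidth in codes for storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014.

\bibitem{BK18} S.~B. Balaji and P.~V. Kumar, ``A tight lower bound on the sub-packetization level of optimal-access MSR and MDS codes,'' in \emph{Proc. IEEE ISIT}, 2018.

\bibitem{GTC14} S.~Goparaju, I.~Tamo, and R.~Calderbank, ``An improved sub-packetization bound for minimum storage regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{AG} O.~Alrabiah and V.~Guruswami, ``An exponential lower bound on the sub-packetization of minimum storage regenerating codes,'' arXiv:1901.05112; preliminary version in \emph{Proc. ACM STOC}, 2019.

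\bibitem{LW26} H.~Liu and H.~Wu, ``Linear exact repair in MDS array codes: A general lower bound and its attainability,'' arXiv:2604.04519, 2026.

\bibitem{ZLH26} Z.~Zhang, G.~Li, and S.~Hu, ``From linear exact repair to mixed-alphabet codes: The bandwidth-subpacketization tradeoff of MDS array codes,'' arXiv:2610.29144, 2026.

\bibitem{CT22} R.~Con and I.~Tamo, ``Nonlinear repair of Reed--Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~8, 2022.

\bibitem{Li26} Y.~Li, ``Minimum extension degrees for Reed--Solomon codes: Exact values and a quadratic transition,'' arXiv:2610.34377, 2026.

\bibitem{DFZ05} R.~Dougherty, C.~Freiling, and K.~Zeger, ``Insufficiency of linear coding in network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~8, 2005.

\bibitem{LS09} E.~Lubetzky and U.~Stav, ``Nonlinear index coding outperforming the linear optimum,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, 2009.

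\bibitem{LVW17} T.~Liu, V.~Vaikuntanathan, and H.~Wee, ``Conditional disclosure of secrets via non-linear reconstruction,'' in \emph{Proc. CRYPTO}, 2017.

\bibitem{AM10} E.~Aichinger and N.~Mudrinski, ``Some applications of higher commutators in Mal'cev algebras,'' \emph{Algebra Universalis}, vol.~63, 2010.

\bibitem{EM54} S.~Eilenberg and S.~Mac Lane, ``On the groups $H(\Pi,n)$, II: Methods of computation,'' \emph{Ann. of Math.}, vol.~60, 1954.

\bibitem{Bruck58} R.~H. Bruck, \emph{A Survey of Binary Systems}. Springer, 1958.

\end{thebibliography}

\end{document}
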